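\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb P}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\BK}{\mathsf{BK}}
\DeclareMathOperator{\hgt}{ht}

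\begin{document}

\title[Tightness and critical speed of the biased walk]{Tightness and critical speed of the biased random walk on supercritical percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a random walk with a constant bias of strength $\lambda$ on the infinite cluster of supercritical bond percolation on $\Z^d$. Dead ends that point along the bias trap the walk. Fribergh and Hammond (2014) found the exponent $\gamma=\lambda_c/\lambda$ that governs their effect: the speed is positive if $\gamma>1$ and zero if $\gamma<1$, and for $\gamma\le1$ the walk needs time $n^{1/\gamma+o(1)}$ to advance a distance $n$.

We determine this time up to constant factors, for every $d\ge3$, every $p>p_c$ and every direction of the bias. Its order is $n^{1/\gamma}$ if $\gamma<1$ and $n\log n$ if $\gamma=1$. In particular, the speed vanishes at the critical bias. The proof cuts a deep trap into increments, as Gheissari and Lubetzky did for tall pillars of the Ising interface. This gives the tail of the depth up to a constant factor, and separates the deep part of a trap from the past of the walk.
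\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the biased random walk on the infinite percolation cluster in dimensions three and higher. Let $\omega$ be Bernoulli bond percolation on $\Z^d$ with parameter $p\in(p_c(d),1)$, and let $\cC_\infty$ be its infinite open cluster. Fix a unit vector $u\in\R^d$ and $\lambda>0$, and call $h(x)=x\cdot u$ the \emph{height} of $x$. Given $\omega$, the walk $(X_t)_{t\ge0}$ starts at the origin and jumps along open edges, from $x$ to $x+e$, with probability proportional to $e^{\lambda e\cdot u}$. We write $\P$ for the joint law of $\omega$ and the walk, and set
\[
\P_\infty=\P(\,\cdot\mid 0\in\cC_\infty)\,,\qquad \Delta_n=\min\{t: h(X_t)\ge n\}\,.
\]

Barma and Dhar~\cite{BD} predicted that a strong bias brings this walk to a halt, by pushing it into dead ends of the cluster. Berger, Gantert and Peres~\cite{BGP} (in the plane) and Sznitman~\cite{Szn} (for all $d\ge2$) proved that $X_t/t$ converges almost surely to a deterministic velocity, which is nonzero for small $\lambda$ and zero for large $\lambda$.

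Fribergh and Hammond~\cite{FH} showed that the transition is sharp. Let $\BK$ be the distance that one must backtrack in order to escape from the origin,
\[
\BK=\inf\Big\{\sup_i\,(-h(x_i)) : (x_i)_{i\ge0}\text{ is an infinite self-avoiding open path with }x_0=0\Big\}\,,
\]
with $\BK=0$ if $0\notin\cC_\infty$. They proved that the limit
\begin{equation}\label{eq:zeta}
\zeta=\lim_{H\to\infty}-\frac1H\log\P(\BK>H)\in(0,\infty)
\end{equation}
exists. With $\gamma=\zeta/(2\lambda)$, they showed that the velocity is nonzero if $\gamma>1$ and zero if $\gamma<1$, and that
\begin{equation}\label{eq:FH}
\Delta_n=n^{1/\gamma+o(1)}\qquad\text{if }\gamma\le1\,.
\end{equation}
This leaves two questions, for which we also refer to the survey~\cite{BF}. What is the true order of $\Delta_n$? And does the speed vanish at the critical bias $\lambda_c=\zeta/2$? Both depend on the subexponential corrections in~\eqref{eq:zeta}, and to our knowledge both have remained open. We answer them for $d\ge3$.

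\begin{maintheorem}\label{thm:tight}
Let $d\ge3$ and $p\in(p_c,1)$, let $u$ be any unit vector, and suppose that $\gamma\le1$. Put $a_n=n^{1/\gamma}$ if $\gamma<1$ and $a_n=n\log n$ if $\gamma=1$. Under $\P_\infty$, both $(\Delta_n/a_n)_{n\ge2}$ and $(a_n/\Delta_n)_{n\ge2}$ are tight.
\end{maintheorem}

The case $\gamma=1$ completes the phase diagram: the walk is ballistic if and only if $\lambda<\lambda_c$.

\begin{maintheorem}\label{thm:speed}
In the setting of Theorem~\ref{thm:tight}, if $\gamma=1$ then $X_t/t\to0$ almost surely under $\P_\infty$. Moreover, put $b_t=t^\gamma$ if $\gamma<1$ and $b_t=t/\log t$ if $\gamma=1$. Then
\[
\lim_{K\to\infty}\liminf_{t\to\infty}\P_\infty\big(b_t/K\le h(X_t)\le Kb_t\big)=1\,.
\]
\end{maintheorem}

\begin{remark}
We do not identify the limit points of $\Delta_n/a_n$, and we do not treat $d=2$. In the plane the two walls of a trap repel each other, which changes the polynomial corrections (see~\cite{CIL}).
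\end{remark}

Results of this precision were known in simpler environments. On Galton--Watson trees with leaves, the speed vanishes at the critical bias~\cite{LPP}, and beyond it the rescaled hitting times are tight~\cite{BFGH}. On a percolation ladder, the critically biased walk moves at the rate $t/\log t$~\cite{LM}. For heavy-tailed positive conductances on $\Z^d$ there is a full scaling limit~\cite{FK}. In these models the law of a trap is explicit, or is given by a branching process. A trap in $\cC_\infty$ is a long random object whose tail was known only through~\eqref{eq:zeta}. It is also an obstacle, which the walk may feel from the outside before falling in.

\subsection{Proof strategy and outline}
The argument is modeled on the proof by Gheissari and Lubetzky~\cite{GL} that the maximum of the 3D Ising interface is tight. They condition on a pillar being tall and split it at its cut-points into a base and a sequence of increments. Maps that preserve the rare event show that these pieces have size $O(1)$. This makes the tail of the height multiplicative up to a constant, and tightness then follows from a second moment argument. For us, traps play the role of pillars, and the corresponding structural result is the following.

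\begin{maintheorem}\label{thm:traps}
Let $d\ge3$ and $p\in(p_c,1)$, and let $u$ be any unit vector. There are $c,C>0$ such that for all $1\le r\le H$:
\begin{enumerate}
\item $ce^{-\zeta H}\le\P(\BK>H)\le Ce^{-\zeta H}$.
\item Conditionally on $\BK>H$, with probability at least $1-Ce^{-cr}$ there is an open edge, with an endpoint of height at most $-H+r$, whose removal leaves the origin in a finite cluster.
\end{enumerate}
\end{maintheorem}

\subsubsection{Proof of Theorem~\ref{thm:traps}}
We call the cut-points of a trap \emph{gates}. The main estimate, Theorem~\ref{thm:gap}, says that a long stretch without gates is exponentially less likely than an unconstrained one. The maps of~\cite{GL} gain energy by straightening increments, and need a low temperature. We have no small parameter, so our map inserts gates at a constant cost each, and gains from the number of ways to place them. This is the principle of the pattern theorems of Kesten~\cite{Kes} and Madras~\cite{Mad}. To find places where a gate fits, we use a coarse graining in the style of~\cite{KZ}.

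Estimates of this kind are called mass gaps in Ornstein--Zernike theory~\cite{CI}. For finite supercritical clusters in $d\ge3$, Ornstein--Zernike asymptotics were obtained in~\cite{BPS,CG} for $p$ near $1$, and recently by Aoun and Khettabi~\cite{AK} for all $p>p_c$. That work is the closest to our Sections~\ref{sec:decomp}--\ref{sec:gap}, and we claim no novelty for the renewal structure of a single finite cluster. The walk requires a gap for sets that may be disconnected and are finite only within a slab. We prove this directly, without using~\cite{AK}.

\subsubsection{Proof of tightness}
The lower bound on $\Delta_n$ is a second moment argument for the dead ends that the walk meets in unexplored territory. For the upper bound, we call a time \emph{sheltered} if, roughly, the walk sits in a dead end that it has never passed on the outside. The shape of such a dead end is exactly independent of the number of times that the walk knocks at its gate. The remaining \emph{exposed} times have a tail exponent strictly larger than $\gamma$. Indeed, a long exposed stay requires a long stretch without gates, or two traps side by side, or a long backtrack.

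\subsection{Organization}
Section~\ref{sec:prelim} collects the known results that we use and sets up regeneration times. Section~\ref{sec:decomp} defines gates and increments and proves a first estimate on traps. Section~\ref{sec:gap} constructs the map and proves Theorem~\ref{thm:traps}. Section~\ref{sec:lower} bounds $\Delta_n$ from below. Section~\ref{sec:upper} bounds it from above and completes the proofs of Theorems~\ref{thm:tight} and~\ref{thm:speed}.

\section{Preliminaries}\label{sec:prelim}
From now on $d\ge3$, $p$, $u$ and $\lambda$ are fixed. Positive constants $c,C$ may depend on them and may change from line to line.

\subsection{Graph notation}
By symmetry we assume that $u_1\ge\dots\ge u_d\ge0$. Write $x\prec y$ if $h(x)<h(y)$, or if $h(x)=h(y)$ and $x$ precedes $y$ lexicographically. This is a translation-invariant total order, in which $e_1$ is the largest of the $2d$ unit vectors. Neighbors differ in height by at most $u_1\le1$, and
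\begin{equation}\label{eq:gate-edge}
g_y:=\{y,y+e_1\}\ \text{ is the only edge of $\Z^d$ between }\{v:v\preceq y\}\text{ and }\{v:v\succeq y+e_1\}\,.
\end{equation}
A \emph{cluster in} $V\subset\Z^d$ is a component of the graph formed by $V$ and the open edges with both endpoints in $V$. We write $B(x,r)$ for a Euclidean ball, and fix an orthonormal basis $f_1=u,f_2,\dots,f_d$ of $\R^d$. Changing the states of $m$ edges changes the probability of a finite configuration by a factor of at most $C^m$. We refer to this as \emph{finite energy}.

\subsection{Supercritical percolation}
We use three standard results.

\begin{fact}[\cite{GM}]\label{fact:GM}
There is a $w$ such that, for each $i$, the cluster of $0$ in $Q_i=\{x\in\Z_{\ge0}^d:x_i\le w\}$ is infinite with positive probability.
\end{fact}

\begin{fact}[\cite{PP}]\label{fact:PP}
For every $K$ there is $c>0$ such that the following holds for all large $m$. In a cube of side between $2m$ and $Km$, with probability at least $1-e^{-cm}$, there is exactly one cluster of diameter at least $m$, and it meets every subcube of side $2m$.
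\end{fact}

\begin{fact}[\cite{Tim}]\label{fact:Timar}
Let $\cA$ be a finite connected set in the graph $\{a,\dots,b\}\times\Z^{d-1}$. Its \emph{exterior boundary} consists of the vertices outside $\cA$ that are adjacent to $\cA$ and are joined to infinity off $\cA$. This set is $*$-connected, that is, connected by steps of $\ell^\infty$-length one.
\end{fact}

The next bound is the argument of~\cite{CCN}, run in a half-space.

\begin{lemma}\label{lem:diam}
Let $V$ be $\Z^d$ or a half-space $\{h\ge a\}$, and let $x\in V$. The probability that the cluster of $x$ in $V$ is finite and leaves $B(x,r)$ is at most $Ce^{-cr}$.
\end{lemma}
\begin{proof}
On this event there are an index $i$ and vertices $z,z'$ in the cluster with $z\in B(x,r+1)$ and $z'_i-z_i\ge r/\sqrt d$. Fix $i$ and $z$. For $1\le j\le cr$, consider the vertices of the hyperplane $\{v_i=z_i+j(w+1)\}$ that are reached from $z$ by an open path in $V$ whose other vertices have smaller $i$-th coordinate. Let $y_j$ be the first of them in a fixed enumeration of $\Z^d$. The edges of $y_j+Q_i$ play no part in the choice of $y_j$ or in the earlier steps, and $y_j+Q_i\subset V$. By Fact~\ref{fact:GM}, each step therefore has conditional probability at least $c$ of showing that the cluster is infinite. A union bound over $i$ and $z$ finishes the proof.
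\end{proof}

\subsection{The walk and its regeneration times}
It is convenient to use a lazy walk $Y$. At each step it \emph{proposes} a unit vector $e$, independently of everything else, with probability $q(e)\propto e^{\lambda e\cdot u}$. It moves if the corresponding edge is open, and otherwise stays put. The jump chain of $Y$ is $X$. On $\{0\in\cC_\infty\}$, each step is a jump with conditional probability at least $\min_e q(e)$. Hence the hitting times of height $n$ by $X$ and by $Y$ agree up to a deterministic constant factor for all large $n$, almost surely. \emph{Until the proof of Theorem~\ref{thm:speed}, ``the walk'' is $Y$ and $\Delta_n$ refers to $Y$.}

The walk is reversible for $\pi(x)=e^{2\lambda h(x)}$, and an open edge $\{x,x+e\}$ has conductance $\pi(x)q(e)$. Let $P^\omega_x$ be its law started at $x$. For a set $J$ connected to $x$, let $G_J(x)$ be the expected number of visits to $x$ before the hitting time $T_J$. That number is geometric, and by standard network theory~\cite[Chapter~2]{LP},
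\begin{equation}\label{eq:network}
G_J(x)=\pi(x)R_{\mathrm{eff}}(x\leftrightarrow J)\,,\qquad P^\omega_x(T_y<T_J)\le G_J(x)\,\pi(y)/\pi(x)\,.
\end{equation}
The only result on the walk that we import is the exit estimate of Fribergh and Hammond. It depends only on the jump chain.

\begin{theorem}[\cite{FH}]\label{thm:exit}
There are $\alpha\ge1$ and $c,C>0$ such that the following holds for all $m\ge1$. Let $\Lambda(m)=\{x:|h(x)|\le m,\ |x\cdot f_i|\le m^\alpha\text{ for }i\ge2\}$. Under $\P_\infty$, the first vertex outside $\Lambda(m)$ that the walk visits has height greater than $m$, with probability at least $1-Ce^{-cm}$.
\end{theorem}

We call $t\ge1$ a \emph{record time} if $Y_t\succ Y_s$ for all $s<t$. It is a \emph{regeneration time} if, in addition, the walk never afterwards proposes a step to a vertex $\prec Y_t$. Let $\tau_1<\tau_2<\cdots$ be the regeneration times, with $\tau_i=\infty$ if there are fewer than $i$ of them. Let $D$ be the first time at which the walk proposes a step to a vertex $\prec Y_0$, and put $\cR=\sup_{t\le\tau_1}|Y_t|$. The following is the construction of~\cite{SZ,Szn}, in the form that we need.

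\begin{lemma}\label{lem:regen}
\begin{enumerate}[(a)]
\item We have $\P(D=\infty)>0$. Almost surely, $h(Y_t)\to\infty$ and all $\tau_i$ are finite if $0\in\cC_\infty$, while $\tau_1=\infty$ otherwise.
\item Condition on $\tau_i<\infty$ and on the walk up to time $\tau_i$. Consider the later proposals, together with the states of the edges having both endpoints $\succeq Y_{\tau_i}$, translated by $-Y_{\tau_i}$. They have the same law as the corresponding variables under $\P(\,\cdot\mid D=\infty)$.
\item $\P(\cR\ge r)\le C\exp(-r^c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z_0$ be the vertex at which the walk leaves $\Lambda(m)$, and let $z_{j+1}$ be the vertex at which it next leaves $z_j+\Lambda(h(z_j)/2)$. As long as all these exits are through the top, the heights $h(z_j)$ grow geometrically and $|z_j|\le Ch(z_j)^\alpha$. Apply Theorem~\ref{thm:exit} at each possible value of $z_j$ and take a union bound. With $\P_\infty$-probability at least $1-Ce^{-cm}$, we find that $h(Y_t)\to\infty$ and that the walk stays at height at least $m/2$ after first exceeding $m$. Using Lemma~\ref{lem:diam} when $0\notin\cC_\infty$, we get
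\begin{equation}\label{eq:failed}
\P\Big(D<\infty,\ \max_{t\le D}h(Y_t)>m\Big)\le Ce^{-cm}\,.
\end{equation}

Consider the last visit to $\{h\le0\}$. It shows that there are neighbors $v,v'$ with $h(v)\le0<h(v')$ such that, with positive probability, $\{v,v'\}$ is open and the walk from $v'$ stays in $\{h>0\}$. This event does not involve the edges inside $\{h\le0\}$. Start the walk at $v-ke_1$ with $ku_1>2$, open the straight path to $v$, and let the walk follow it and step to $v'$. This proves that $\P(D=\infty)>0$.

At a record time $t$, no edge with both endpoints $\succeq Y_t$ has been examined. So the walk from that time until it proposes a vertex $\prec Y_t$ is an independent copy of the walk run until $D$. Make such a trial at the first record time, and after each failed trial make another at the next record time. On $\{0\in\cC_\infty\}$ some trial succeeds, and it starts at $\tau_1$. On a finite cluster every trial fails. The number of trials has a geometric tail, so~\eqref{eq:failed} gives $\P(\tau_1<\infty,\ h(Y_{\tau_1})>m)\le Ce^{-cm}$. Together with Theorem~\ref{thm:exit} and Lemma~\ref{lem:diam}, this proves (c).

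Finally, $\{\tau_i=t\}$ is the intersection of an event determined by the walk up to time $t$ with the success of a trial started at $t$. This gives (b), and by induction the rest of (a).
\end{proof}

We call the pieces of the walk between consecutive regeneration times \emph{cycles}. Under $\P_\infty$ the cycles after $\tau_1$ are i.i.d. Their diameters have stretched exponential tails, and their height gains are nonnegative with positive mean.

\section{Decomposition of finite clusters}\label{sec:decomp}

\subsection{Gates and increments}
\begin{definition}[Gates]
A \emph{gate} of a set $A\subset\Z^d$ is a vertex $y\in A$ such that $y+e_1\in A$, the edge $g_y$ is open, and no $v\in A$ satisfies $y\prec v\prec y+e_1$.
\end{definition}

\begin{definition}[Shapes and increments]
A \emph{shape} $\Gamma$ is a finite connected subgraph of $\Z^d$ whose $\prec$-least vertex is $0$. Its weight $w(\Gamma)$ is the probability that the cluster of $0$ equals $\Gamma$. Its \emph{top} is its $\prec$-largest vertex, $\hgt(\Gamma)$ is the height of its top, and $|\Gamma|$ is its number of vertices. An \emph{increment} is a shape without gates. The single vertex is the \emph{trivial increment}.
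\end{definition}

Two shapes can be concatenated by placing the second at $y+e_1$, where $y$ is the top of the first, and opening $g_y$. By~\eqref{eq:gate-edge}, the weight of the result is $\varrho$ times the product of the two weights, where $\varrho=p/(1-p)^2$. The quantity $\ell(\Gamma)=\hgt(\Gamma)+u_1$ is additive under concatenation. Cutting at all gates writes each shape uniquely as a concatenation of increments. Therefore
\begin{equation}\label{eq:renewal}
\sum_{\text{shapes }\Gamma}\varrho\,w(\Gamma)e^{\theta\ell(\Gamma)}=\sum_{k\ge1}F(\theta)^k\,,\qquad\text{where}\qquad F(\theta)=\sum_{\text{increments }\Gamma}\varrho\,w(\Gamma)e^{\theta\ell(\Gamma)}\,.
\end{equation}
Let $\zeta_*$ be the supremum of the $\theta$ for which~\eqref{eq:renewal} is finite. It is positive by Lemma~\ref{lem:diam}, and finite because of the trivial increment. We will see in Section~\ref{subsec:tails} that $\zeta_*=\zeta$. By definition, for each $\epsilon>0$,
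\begin{equation}\label{eq:crude}
\sum_{\Gamma:\,\hgt(\Gamma)\ge r}w(\Gamma)\le C_\epsilon\, e^{-(\zeta_*-\epsilon)r}\,.
\end{equation}

\begin{definition}[Dead ends]
Suppose that $g_y$ is open and that, once it is closed, the cluster $A$ of $y+e_1$ is finite and has $y+e_1$ as its least vertex. We then call $A$ a \emph{dead end} with \emph{base} $y$.
\end{definition}

The event that $y$ is the base of a dead end of shape $\Gamma$ has probability $w(\Gamma)p/(1-p)$. By~\eqref{eq:gate-edge}, it depends only on $g_y$ and on edges with both endpoints $\succ y$.

\subsection{Bundles}
For an interval $I=[a,b)$ of length $r\ge2$, let $S_I=\{x\in\Z^d:h(x)\in I\}$. A vertex of $S_I$ is \emph{low} if its height is less than $a+1$, and \emph{high} if its height is at least $b-1$.

\begin{definition}[Strands and bundles]
A \emph{strand} over $I$ is a finite cluster in $S_I$ with both a low and a high vertex. A \emph{bundle} over $I$ is a finite set that is a union of clusters in $S_I$, each having a low or a high vertex, at least one of which is a strand.
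\end{definition}

We will repeatedly use the following consequences of the definitions. Events about bundles over disjoint intervals are independent. If $A$ is a bundle over $I$ and $I'\subset I$ has length at least $2$, then $A\cap S_{I'}$ is a bundle over $I'$, and each of its gates is a gate of $A$. If $A$ is a finite cluster in $\{h\ge a\}$ that has a vertex of height less than $a+1$ and a vertex of height at least $b-1$, then $A\cap S_I$ is a bundle over $I$.

In the rest of this section, and in Sections~\ref{subsec:narrow}--\ref{subsec:mult}, $I$ is an interval of length $r$ and $\cB$ is a ball of radius $r^\kappa$, for a fixed $\kappa\ge1$. Estimates hold for $r$ large, uniformly in $I$ and $\cB$.

\subsection{Preliminary estimates on bundles}
For a large constant $L$, tile $\R^d$ by closed cubes of side $L$ with axes $f_1,\dots,f_d$. We call them \emph{cells} and index them by $\Z^d$. A \emph{layer} consists of the cells with a given first index, and the other $d-1$ indices are \emph{lateral}. A layer is \emph{deep} if its heights lie in $I$, at distance at least $6d^2L$ from both ends.

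To each cell attach a lattice cube of side $8dL$, centered at a vertex nearest to the center of the cell. The cell is \emph{bad} if the event of Fact~\ref{fact:PP} fails for this cube with $m=\lfloor L/(4d)\rfloor$. Badness has a bounded range of dependence. So there is $c_0>0$, independent of $L$, such that for $L$ large
\begin{equation}\label{eq:bad}
\P(M\text{ given cells are all bad})\le e^{-c_0LM}\,.
\end{equation}

Let $A\subset\cB$ be a bundle over $I$. We view its open edges as segments in $\R^d$, and consider the cells of the deep layers that meet them. Split these cells into connected components. Let $\cA$ be the union of the components that meet the middle third of $I$. Let $\Sigma=\Sigma(A)$ be the union of the exterior boundaries of these components, taken in the graph of deep cells.

\begin{lemma}\label{lem:Sigma}
\begin{enumerate}[(a)]
\item All cells of $\Sigma$ are bad, and each $*$-component of $\Sigma$ meets at least $r/(4L)$ layers.
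\item Every lateral index of a cell of $\cA$ is also the corresponding index of a cell of $\Sigma$ in the same layer.
\item There are at most $C_1^M$ possible sets $\Sigma$ with $M$ cells, where $C_1=C_1(d)$.
\item Put $K=2(\zeta_*+2)/c_0$. For $L$ large, the probability that some bundle $A\subset\cB$ has $|\Sigma(A)|>Kr/L$ is at most $e^{-(\zeta_*+1)r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A cell $z\in\Sigma$ does not meet $A$, but one of its neighbors does. Every cluster of $A$ has a low or a high vertex, so $A$ contains an open path of diameter at least $m$ inside the cube attached to $z$. That cube lies in $S_I$. If $z$ were not bad, the path would be joined inside the cube to a vertex in $z$, which is impossible. So $z$ is bad.

Given a cell of $\cA$ and a lateral index, move in another lateral direction, which exists because $d\ge3$. Go to the last cell of the same component on that line. The next cell is in $\Sigma$, which proves (b).

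Each component of $\cA$ extends from the middle third to the first or last deep layer. By (b) its exterior boundary does too, and by Fact~\ref{fact:Timar} that boundary is $*$-connected. This completes (a).

By (a), a set $\Sigma$ with $M$ cells has at most $4LM/r$ $*$-components. Choosing one cell in each gives a factor $(Cr^{\kappa d})^{4LM/r}\le2^M$, and the usual count of lattice animals then gives (c). Finally, (d) follows from (c) and~\eqref{eq:bad}.
\end{proof}

\begin{proposition}\label{prop:rate}
For every $\kappa$ and $\epsilon>0$, and all large $r$, the probability that $\cB$ contains a bundle over $I$ is at most $e^{-(\zeta_*-\epsilon)r}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:Sigma}(d), we may assume that $|\Sigma|\le Kr/L$. Within distance $\epsilon r$ of each end of $I$ there is then a deep layer with at most $2K/\epsilon$ cells of $\Sigma$. By Lemma~\ref{lem:Sigma}(b), these two layers contain a bounded number of cells of $\cA$.

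Let $I'$ be the range of heights of these two layers and of the layers between them. The bundle contains a strand over $I'$, and the cells of this strand belong to $\cA$. Close all edges from the strand to the complement of $S_{I'}$. This changes a bounded number of edges, all incident to $\cB$, and produces a finite cluster in $\Z^d$ of height at least $(1-3\epsilon)r$. There are polynomially many choices for the changed edges and for the least vertex of this cluster. Finite energy and~\eqref{eq:crude} bound the probability by $r^{O(1)}e^{-(\zeta_*-\epsilon)(1-3\epsilon)r}$, and $\epsilon$ was arbitrary.
\end{proof}

\section{Sharp estimates on the structure of deep traps}\label{sec:gap}

The goal of this section is the following improvement of Proposition~\ref{prop:rate}.

\begin{theorem}\label{thm:gap}
There is $\delta>0$ such that the following holds for every $\kappa$ and all large $r$. For each interval $I$ of length $r$ and each ball $\cB$ of radius $r^\kappa$,
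\[
\P(\cB\text{ contains a bundle over $I$ without gates})\le e^{-(\zeta_*+\delta)r}\,.
\]
\end{theorem}

\subsection{Narrow blocks}\label{subsec:narrow}
We first find many heights at which a bundle has bounded diameter. Group the deep layers into \emph{blocks} of $n_0$ consecutive layers, discarding a remainder, and put $R=n_0L$. Given a bundle, a block is \emph{narrow} if it lies in the middle third of $I$ and the cells of $\Sigma$ in its central layer form a set of diameter at most $K_1R$. By Lemma~\ref{lem:Sigma}(b), the vertices of the bundle in that layer then form a set of diameter at most a constant.

\begin{lemma}\label{lem:narrow}
There are $L,n_0,K_1$ and $\delta_1>0$, not depending on $\kappa$, such that the following holds for all large $r$. With probability at least $1-e^{-(\zeta_*+\delta_1)r}$, every bundle over $I$ in $\cB$ has at least $r/(10R)$ narrow blocks.
\end{lemma}
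\begin{proof}
Choose $\eta<\min\{1/50,\zeta_*\}$ so that $(\zeta_*-\eta)(1-2\eta)\ge\zeta_*-c_0/100$. We may assume that $K\ge1$. Put $K_2=2\sqrt d\,K/\eta$ and $K_1=10(K_2+d)$. By Lemma~\ref{lem:Sigma}, we may assume that $|\Sigma|\le Kr/L$, and we may take $L$ so large that there are at most $e^{c_0r/100}$ such sets $\Sigma$. Fix one with fewer than $r/(10R)$ narrow blocks.

Call a block \emph{light} if it has at most $M=Kn_0/\eta$ cells of $\Sigma$. At most $\eta r/R$ blocks are not light. So at least $(1-2\eta)r/R$ blocks are light, and at least $r/(5R)$ blocks in the middle third are light but not narrow.

Over each light block, the bundle contains a strand whose cells belong to $\cA$. By Lemma~\ref{lem:Sigma}(b), these cells take at most $M$ values in each lateral index. So the strand has diameter at most $K_2R$, and it meets one of at most $M^{d-1}n_0$ cells determined by $\Sigma$. Fix such a cell for each light block, and let $B$ be the ball of radius $2K_2R$ about its center. By Proposition~\ref{prop:rate} at scale $R$, if $n_0$ is large then $B$ contains a strand over the block with probability at most $e^{-(\zeta_*-\eta)R}$.

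Now take a light block in the middle third that is not narrow. Its central layer has a cell $z\in\Sigma$ at distance more than $5(K_2+d)R$ from the center of $B$. By Lemma~\ref{lem:Sigma}(a), at least $n_0/4$ cells of $\Sigma$ lie within $\ell^\infty$-distance $n_0/4$ of $z$ in the cell lattice. For large $n_0$, the cubes attached to them lie inside the block and away from $B$. By~\eqref{eq:bad}, these cells are all bad with probability at most $e^{-c_0R/4}$, independently of the event for $B$.

Events belonging to different blocks are independent. Take $n_0$ so large that $M^{d-1}n_0\le e^{c_0R/100}$. Summing over $\Sigma$ and the chosen cells, we obtain the bound
\[
e^{c_0r/100}\cdot e^{c_0r/100}\cdot e^{-(\zeta_*-\eta)(1-2\eta)r}\cdot e^{-c_0r/20}\le e^{-(\zeta_*+c_0/50)r}\,.\qedhere
\]
\end{proof}

\subsection{A map that creates gates}\label{subsec:map}
Fix $L\ge10$, $n_0$ and $K_1$ as in Lemma~\ref{lem:narrow}. Constants may now depend on them. Put $N=\lceil r/(10R)\rceil$. Let $E$ be the event that $\cB$ contains a bundle over $I$ that has no gates and has at least $N$ narrow blocks. For $\omega\in E$, select such a bundle $A$ and $N$ of its narrow blocks, by a rule that depends only on the edges incident to $\cB$.

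Let $T$ be a set of $k$ selected blocks, other than the lowest and the highest. We define $\Psi(\omega,T)$ by operating on the central layers of the blocks in $T$ and of the lowest and highest selected blocks. For each of these $k+2$ layers, with range of heights $[t,t+L)$, do the following.
\begin{enumerate}
\item Let $y$ be the least vertex of $A$ with $h(y)\in[t+L/2,t+L/2+1)$. It exists because $A$ contains a strand.
\item Remove from $A$ all vertices $v$ with $y\prec v\prec y+e_1$.
\item Join each remaining vertex $v\preceq y$ of $A$ in the layer to $y$, by a lattice path in $\{v':h(v')\ge t,\ v'\preceq y\}$. Join each vertex $v\succeq y+e_1$ of $A$ in the layer to $y+e_1$, by a lattice path in $\{v':h(v')<t+L,\ v'\succeq y+e_1\}$. Add these paths and $y+e_1$ to $A$, and open their edges and $g_y$.
\end{enumerate}
Call the resulting set $A'$, and let $y_0\prec\dots\prec y_{k+1}$ be the vertices chosen in step (1). To finish, close every edge between $A'$ and $S_I\setminus A'$, and close $g_{y_0}$ and $g_{y_{k+1}}$.

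The paths in step (3) can be chosen of bounded length. Indeed, inside a slab of width at least $4$ one can change any coordinate by one, and then restore the height with a step $\pm e_1$. Since $A$ was a union of clusters in $S_I$, every changed edge has an endpoint in an operated layer and is within a bounded distance of some $y_j$.

\begin{claim}\label{clm:map}
In $\Psi(\omega,T)$, the set $\Gamma=\{v\in A':y_0+e_1\preceq v\preceq y_{k+1}\}$ is a cluster in $\Z^d$. It has at most $C(k+2)$ gates, and $y_1,\dots,y_k$ are among them.
\end{claim}
\begin{proof}
By the last step and~\eqref{eq:gate-edge}, all edges leaving $\Gamma$ are closed. The vertices of $\Gamma$ in an operated layer are connected in $\Gamma$, by step (3). From any other vertex of $\Gamma$, follow an open path of $\omega$ towards a low or high vertex, and stop on first entering an operated layer. This piece of path is still open, and lies in $\Gamma$. Consecutive operated layers are connected in the same way, by a piece of a strand of $A$. So $\Gamma$ is a cluster.

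The vertices $y_1,\dots,y_k$ are gates by construction. Away from the operated layers, $\Gamma$ and $A$ have the same vertices and the same open edges, and $A$ has no gates. So every gate of $\Gamma$ is within height $2$ of an operated layer. Distinct gates differ in height by at least $u_1$, which gives the bound.
\end{proof}

\subsection{Weights and multiplicity}\label{subsec:mult}
\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemma~\ref{lem:narrow}, it suffices to bound $\P(E)$. The map changes at most $C(k+2)$ edges, so it changes probabilities by a factor of at most $C^{k+2}$.

Suppose that we are given $\Psi(\omega,T)$ and $y_0$. Then we know $\Gamma$ and its top $y_{k+1}$. By Claim~\ref{clm:map}, there are at most $C^{k+2}$ choices for $\{y_1,\dots,y_k\}$, and these vertices determine $T$. There are at most $C^{k+2}$ choices for the original states of the edges near the $y_j$, and these determine $\omega$.

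Let $a$ be the bottom of the lowest operated layer and $b$ the top of the highest. The configuration $\Psi(\omega,T)$ belongs to the following three events.
\begin{itemize}
\item The vertex $y_0+e_1$ is least in a finite cluster that lies in $S_{[a+1,b-1)}$ and has height at least $b-a-L-2$.
\item The ball $\cB$ contains a bundle over $I\cap(-\infty,a-1)$.
\item The ball $\cB$ contains a bundle over $I\cap[b+1,\infty)$.
\end{itemize}
They depend on disjoint sets of edges, and the last two intervals have length at least $r/4$. By~\eqref{eq:crude} and Proposition~\ref{prop:rate}, their intersection has probability at most $C_\epsilon e^{-(\zeta_*-\epsilon)r}$, for any $\epsilon>0$. Sum over $T$ and over the polynomially many choices of $(y_0,a,b)$. This gives
\[
\binom{N-2}{k}\,\P(E)\le K_3^{\,k+2}\,r^{O(1)}\,e^{-(\zeta_*-\epsilon)r}\,,
\]
where $K_3\ge1$ depends on neither $\epsilon$ nor $\kappa$.

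Take $k=\lfloor(N-2)/(2K_3)\rfloor$. Then the binomial coefficient is at least $(2K_3)^k$, and $k\ge c_1r$ with $c_1>0$ independent of $\epsilon$ and $\kappa$. Thus $\P(E)\le r^{O(1)}2^{-c_1r}e^{-(\zeta_*-\epsilon)r}$. Choosing $\epsilon=c_1/4$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:traps}}\label{subsec:tails}
We now remove the $\epsilon$ from~\eqref{eq:crude}. Write $n_s(\Gamma)$ for the number of vertices of $\Gamma$ with height in $[s,s+1)$.

\begin{lemma}\label{lem:tail}
For all $H,s\ge0$,
\[
\sum_{\Gamma:\,\hgt(\Gamma)\in[H,H+1)}w(\Gamma)\ge ce^{-\zeta_*H}\qquad\text{and}\qquad\sum_{\Gamma:\,\hgt(\Gamma)\in[H,H+1)}w(\Gamma)\,n_s(\Gamma)\le Ce^{-\zeta_*H}\,.
\]
Consequently $\sum_\Gamma w(\Gamma)n_s(\Gamma)\le Ce^{-\zeta_*s}$, and $\sum_{\hgt(\Gamma)\ge H}w(\Gamma)\le Ce^{-\zeta_*H}$.
\end{lemma}
\begin{proof}
An increment with $\hgt(\Gamma)\in[r,r+1)$ either leaves $B(0,r^2)$, or gives a bundle over $[0,r)$ in that ball without gates. By Lemma~\ref{lem:diam} and Theorem~\ref{thm:gap},
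\begin{equation}\label{eq:incr}
\sum_{\text{increments }\Gamma}w(\Gamma)\,|\Gamma|\,e^{(\zeta_*+\delta/2)\ell(\Gamma)}<\infty\,.
\end{equation}
So $F$ is finite and continuous near $\zeta_*$. By~\eqref{eq:renewal}, $F<1$ to the left of $\zeta_*$ and $F\ge1$ to its right, whence $F(\zeta_*)=1$. Thus $\nu(\Gamma)=\varrho\,w(\Gamma)e^{\zeta_*\ell(\Gamma)}$ is a probability measure on increments.

Let $\Gamma_1,\Gamma_2,\dots$ be i.i.d.\ with law $\nu$, and put $Z_j=\ell(\Gamma_1)+\dots+\ell(\Gamma_j)$ and $Z_0=0$. Up to constant factors, the first sum in the lemma is $e^{-\zeta_*H}$ times the expected number of $j\ge1$ with $Z_j-u_1\in[H,H+1)$.

Each step of $Z$ is at least $u_1$, so a unit interval contains at most $C$ of the points $Z_j$. Hence the probability that no $Z_j$ lies in $[H-M,H]$ is at most $C\,\E[(\ell(\Gamma_1)-M+1)_+]$. By~\eqref{eq:incr}, this is at most $1/2$ for a large constant $M$. After the first visit to $[H-M,H]$, a bounded number of trivial increments brings $Z_j-u_1$ into $[H,H+1)$. This proves the lower bound.

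For the upper bound, mark a vertex counted by $n_s$, and split the shape into the increment containing it, the part before, and the part after. Given the marked increment and vertex, the length of the part before is confined to a unit interval. Given also that length, so is the length of the part after. Each of the two parts therefore contributes a bounded factor. The marked increment contributes $\sum_\Gamma\nu(\Gamma)|\Gamma|$, which is finite by~\eqref{eq:incr}. The last two bounds follow by summing over $H$, since $n_0(\Gamma)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traps}]
We prove the theorem with $\zeta_*$ in place of $\zeta$. Comparing with~\eqref{eq:zeta} then shows that $\zeta_*=\zeta$.

Suppose that $0$ is the top of a dead end with base $y$ whose shape has height in $[H,H+1)$. Suppose also that $y$ is joined to infinity in $y-Q_1$, a subset of $\{v\preceq y\}$. Then $\BK>H$. The two conditions are independent, and their intersections are disjoint for different $y$. So Fact~\ref{fact:GM} and Lemma~\ref{lem:tail} give $\P(\BK>H)\ge ce^{-\zeta_*H}$.

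Conversely, if $\BK>H$, the cluster $A$ of $0$ in $\{h\ge-H\}$ is finite and has a vertex of height less than $-H+1$. The probability that, in addition, $A$ has no gate $y\prec0$ is at most $Ce^{-(\zeta_*+\delta)H}$. This follows from Theorem~\ref{thm:gap} over $[-H,0)$, together with Lemma~\ref{lem:diam} at radius $H^2$.

Otherwise let $y$ be the least gate of $A$, and let $s$ be the integer with $h(y)+H\in[s,s+1)$. The part of $A$ above $y$ is a dead end that contains $0$. The rest of $A$ is the cluster of $y$ in $\{h\ge-H\}$ with $g_y$ deleted. It lies in $\{v\preceq y\}$, is finite, has no gates, and has a vertex of height less than $-H+1$. These properties are independent of the dead end. By Theorem~\ref{thm:gap} and Lemma~\ref{lem:diam} again, they have probability at most $Ce^{-(\zeta_*+\delta)s}$.

By translation invariance and Lemma~\ref{lem:tail}, the probability that $0$ lies in a dead end with base $y$, summed over the $y$ with this value of $s$, is at most $Ce^{-\zeta_*(H-s)}$. So this value of $s$ contributes at most $Ce^{-\zeta_*H-\delta s}$. Summing over all $s$ gives (1), and summing over $s\ge r-1$ gives (2).
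\end{proof}

From now on we write $\zeta$ for $\zeta_*$, so that $\zeta=2\lambda\gamma$.

\section{A lower bound on the hitting times}\label{sec:lower}

\begin{proposition}\label{prop:lower}
If $\gamma<1$, then $\P_\infty(\Delta_n\le\epsilon n^{1/\gamma})\le C\epsilon^\gamma+o(1)$ for each $\epsilon>0$. If $\gamma=1$, then $\P_\infty(\Delta_n\le cn\log n)\to0$ for some $c>0$.
\end{proposition}

For an integer $k\ge1$, put $z_k=Y_{\Delta_k}$, so that $h(z_k)\in[k,k+1)$. Let $\cG_k$ be generated by the edges with an endpoint of height less than $k$, and by the walk and its proposals up to time $\Delta_k$. For an integer $H\ge1$, let $I_k^H$ be the indicator of the following event.
\begin{itemize}
\item $\Delta_k<\infty$, and $z_k$ is the base of a dead end whose shape has height in $[H,H+1)$.
\item The walk enters this dead end at its next step, and visits its top at least $\frac12e^{2\lambda H}$ times before returning to $z_k$.
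\end{itemize}
The edges involved are independent of $\cG_k$. Hence $\E[I_k^H\mid\cG_k]=\rho_H\one\{\Delta_k<\infty\}$ for a constant $\rho_H$.

\begin{claim}\label{clm:rho}
We have $ce^{-\zeta H}\le\rho_H\le Ce^{-\zeta H}$.
\end{claim}
\begin{proof}
The upper bound follows from Lemma~\ref{lem:tail}. For the lower bound, consider a dead end with base $z$, shape $\Gamma$ and top $x$. Bound the resistance between $z$ and $x$ by that of a path. The walk from $z$ then reaches $x$ before returning with probability
\[
\frac{1}{\pi(z)R_{\mathrm{eff}}(z\leftrightarrow x)}\ge c\Big(\sum_{v\in\Gamma}e^{-2\lambda h(v)}\Big)^{-1}\,.
\]
Choose $\Gamma$ proportionally to $w$ among the shapes with height in $[H,H+1)$. By Lemma~\ref{lem:tail}, the last sum has bounded mean. By Jensen's inequality, the probability above is at least $c$ on average.

The resistance between $x$ and $z$ is at least that of $g_z$. By~\eqref{eq:network}, the number of visits to $x$ is therefore geometric with mean at least $\pi(x)/\pi(z)\ge e^{2\lambda H}$. A geometric variable is at least half its mean with probability at least $1/2$. The claim now follows from the lower bound in Lemma~\ref{lem:tail}.
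\end{proof}

\begin{claim}\label{clm:second}
Let $N_H=\sum_{k\le n/2}I_k^H$. For large $n$, $\P_\infty(N_H<n\rho_H/4)\le C/(n\rho_H)$.
\end{claim}
\begin{proof}
Put $\xi_k=I_k^H-\rho_H\one\{\Delta_k<\infty\}$. The variable $\xi_k$ is $\cG_{k+H+3}$-measurable, so $\E[\xi_k\xi_{k'}]=0$ for $k'\ge k+H+3$. In all cases $\E[\xi_k\xi_{k'}]\le\E[I_k^HI_{k'}^H]+\rho_H^2$.

Suppose that $I_k^H=1$ and $k<k'\le k+H$. The walk goes to the top of the dead end, so $z_{k'}$ lies in it, and so does any dead end with base $z_{k'}$. Comparing the heights of the tops, $I_{k'}^H=1$ is possible only if $k'<k+3$. Thus, for each $k$, only a bounded number of the $k'\in[k,k+H+3)$ have $\E[I_k^HI_{k'}^H]\neq0$, and each such term is at most $\rho_H$. It follows that
\[
\E\Big[\Big(\sum_{k\le n/2}\xi_k\Big)^2\Big]\le Cn(\rho_H+H\rho_H^2)\le Cn\rho_H\,.
\]
On $\{0\in\cC_\infty\}$ all $\Delta_k$ are finite, so Chebyshev's inequality applies.
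\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We only use $H=O(\log n)$, so all the excursions counted by $N_H$ end before $\Delta_n$.

If $\gamma<1$, let $H$ be the least positive integer with $\frac12e^{2\lambda H}>\epsilon n^{1/\gamma}$. Then $n\rho_H\ge c\epsilon^{-\gamma}$ for large $n$, and $N_H\ge1$ implies that $\Delta_n>\epsilon n^{1/\gamma}$. Now apply Claim~\ref{clm:second}.

If $\gamma=1$, then with probability $1-o(1)$ we have $N_H\ge n\rho_H/4$ for all $1\le H\le(\log n)/(2\zeta)$. Given $x$ and $H$, at most four values of $k$ have $I_k^H=1$ with a dead end whose top is $x$. So the sum of $e^{2\lambda H}$ over all counted pairs $(k,H)$ with top $x$ is at most $C$ times its largest term. That term is at most twice the number of visits to $x$ before $\Delta_n$. Summing over $x$ and using $2\lambda=\zeta$, we get
\[
\Delta_n\ge c\sum_{H\le(\log n)/(2\zeta)}N_He^{2\lambda H}\ge cn\log n\,.\qedhere
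\]
\end{proof}

\section{Tightness of the hitting times}\label{sec:upper}

Throughout this section $\gamma\le1$. Put $m(t)=t^{1-\gamma}$ if $\gamma<1$, and $m(t)=\log(2+t)$ if $\gamma=1$.

\begin{proposition}\label{prop:upper}
For all $n,t\ge1$, $\P_\infty(\Delta_n-\tau_1>t)\le Cn\,m(t)/t$.
\end{proposition}

Let $M_t$ be the $\prec$-largest of $Y_0,\dots,Y_t$. The \emph{epoch} of a vertex $z$ is the set of times $t$ with $M_t=z$.

\begin{definition}[Sheltered and exposed times]
A dead end $A$ with base $y$ \emph{shelters} the time $t$ if
\begin{enumerate}[(i)]
\item $Y_t\in A$ and $A\subset\{v\preceq M_t\}$, and
\item every vertex $\succ y$ among $Y_0,\dots,Y_t$ lies in $A$.
\end{enumerate}
A time that no dead end shelters is \emph{exposed}. Let $V(z)$ be the number of exposed times in the epoch of $z$ if that epoch is finite, and put $V(z)=0$ otherwise.
\end{definition}

\subsection{Exposed times}
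Let $V^*$ be the maximum of $V(z)$ over the vertices $z$ whose epoch is nonempty and begins before $\tau_1$.

\begin{lemma}\label{lem:exposed}
There is $\epsilon>0$ such that $\P(V^*>t)\le t^{-\gamma-\epsilon}$ for all large $t$.
\end{lemma}
\begin{proof}
Let $r$ be a power of $\log t$ so large that $\P(\cR\ge r)\le t^{-\gamma-1}$, as Lemma~\ref{lem:regen} allows. Put $\cB=B(0,r)$. Union bounds over vertices of $\cB$ cost only powers of $\log t$. So we may fix $z\in\cB$ and put $J=\{v\succ z\}\cup\cB^c$. It suffices to bound the probability that $0$ is connected to $J$ and that the epoch of $z$ contains more than $t$ exposed times before $T_J$. Below, we only consider vertices outside $J$ that are connected to $J$.

Say that $x$ is \emph{$b$-trapped} if its cluster in $\{h\ge h(x)-b\}$ avoids $J$. In that case this cluster lies in $\cB$, and has a vertex of height less than $h(x)-b+1$. If $x$ is not $b$-trapped, it is joined to $J$ in that half-space by a path of length at most $Cr^d$. By~\eqref{eq:network},
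\begin{equation}\label{eq:green}
G_J(x)\le Cr^de^{2\lambda b}\qquad\text{if $x$ is not $b$-trapped.}
\end{equation}

For a small $\eta>0$, define $b$ and $s$ by $e^{2\lambda b}=t^{1-\eta}$ and $b=4s+2$. By~\eqref{eq:green} and the geometric law of the number of visits, the vertices that are not $b$-trapped receive more than $t$ visits in total with probability at most $\exp(-t^{\eta/2})$. It remains to bound, for a fixed $x\in\cB$, the probability that $x$ is $b$-trapped and is visited before $T_J$, at an exposed time in the epoch of $z$.

Let $A$ be the cluster of $x$ in $\{h\ge h(x)-b\}$. Divide $[h(x)-b,h(x)-2)$ into intervals $I_1,\dots,I_4$ of length $s$, in increasing order. Then $A$ gives a bundle in $\cB$ over each $I_i$. Let $I_i^-$ be $I_i$ shortened by $2$ at both ends. Call the environment \emph{defective} if, for some $i$, the ball $\cB$ contains a bundle over $I_i^-$ without gates. By Proposition~\ref{prop:rate}, Theorem~\ref{thm:gap} and independence,
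\begin{equation}\label{eq:defective}
\P(x\text{ is $b$-trapped and the environment is defective})\le Ce^{-3(\zeta-\eta)s-(\zeta+\delta)s}\,.
\end{equation}

Suppose that the environment is not defective. Then $A$ has gates $y_1$ and $y_4$ with heights in $I_1$ and $I_4$. Moreover, $\cB$ does not contain two distinct strands over $I_3$. Indeed, by~\eqref{eq:gate-edge}, both strands would have to use the edge of any gate of their union in $S_{I_3^-}$. So that union would give a bundle over $I_3^-$ without gates.

For $i=1,4$, the set $A_i=\{v\in A:v\succ y_i\}$ is a dead end with base $y_i$. It contains $x$, and since it avoids $J$ it lies in $\{v\preceq z\}$. If $x$ is visited at an exposed time in the epoch of $z$, then condition (ii) must fail for $A_4$. So the walk has earlier visited a vertex $\succ y_4$ outside $A$. From there it can enter $A_1$ only through $y_1$. On the way to $y_1$ it visits a high vertex $v$ of $S_{I_3}$ with $v\notin A$.

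The vertex $v$ is not $s$-trapped, since otherwise its cluster in $\{h\ge h(v)-s\}$ would contain a second strand over $I_3$. Also $h(v)-h(y_1)\ge2s-1$. By~\eqref{eq:network} and~\eqref{eq:green},
\[
P^\omega_v(T_{y_1}<T_J)\le Cr^de^{2\lambda s}e^{-2\lambda(2s-1)}\le Cr^de^{-2\lambda s}\,.
\]
Sum this over the possible $v\in\cB$, using the Markov property at the first visit to $v$. By Proposition~\ref{prop:rate}, $x$ is $b$-trapped with probability at most $e^{-4(\zeta-\eta)s}$. So the non-defective case contributes at most $Cr^{2d}e^{-4(\zeta-\eta)s-2\lambda s}$.

Combine this with~\eqref{eq:defective}, and note that $e^{-4\zeta s}\le Ct^{-\gamma(1-\eta)}$. If $\eta$ is small compared with $\delta$ and $\lambda$, the total is at most $t^{-\gamma-\epsilon}$ for some $\epsilon>0$.
\end{proof}

\begin{lemma}\label{lem:sumV}
We have $\sum_{z:\,h(z)<n}\E[V(z)^\gamma]\le Cn$.
\end{lemma}
\begin{proof}
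Let $\Phi$ be the sum of $V(z)^\gamma$ over the vertices whose epoch begins before $\tau_1$. Then $\Phi\le C(1+\cR)^d(V^*)^\gamma$. By Lemmas~\ref{lem:regen}(c) and~\ref{lem:exposed} and H\"older's inequality, $\E\Phi<\infty$.

Suppose that $\tau_i<\infty$ and that a dead end contains $Y_t$ for some $t\ge\tau_i$. Its base is $\succeq Y_{\tau_i}$, because the walk must later leave through it. So whether $t$ is exposed depends only on the variables in Lemma~\ref{lem:regen}(b). Given the past, the sum of $V(z)^\gamma$ over the epochs in the cycle starting at $\tau_i$ thus has mean $\E[\Phi\mid D=\infty]<\infty$. The expected number of $i$ with $\tau_i<\infty$ and $h(Y_{\tau_i})<n$ is at most $Cn$, which proves the lemma.
\end{proof}

\subsection{Sheltered times}
Fix $y\succeq0$, and let $\omega^y$ be $\omega$ with $g_y$ closed. Suppose that $y$ is the base of a dead end $A$. Replace each excursion of $Y$ from $y$ into $A$ by a single lazy step. The result is a walk $\tilde Y$ in $\omega^y$. Given $\omega$ and $\tilde Y$, the deleted excursions are i.i.d. By the formula for mean return times, each spends an expected time
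\begin{equation}\label{eq:excursion}
\frac{\pi(A)}{\pi(y)q(e_1)}\le C\,\Pi_y\qquad\text{in $A$, where}\qquad \Pi_y=\sum_{v\in A}e^{2\lambda(h(v)-h(y))}\,.
\end{equation}

Let $\tilde V(y)$ be the value of $V(y)$ for the walk $\tilde Y$ in $\omega^y$. Let $W(y)$ be the total time spent in $A$ by the excursions that start at the times counted by $\tilde V(y)$. If $y$ is not the base of a dead end, put $W(y)=\Pi_y=0$.

\begin{claim}\label{clm:decomp}
Almost surely on $\{0\in\cC_\infty\}$,
\[
\Delta_n\le\tau_1+\sum_{z:\,h(z)<n}V(z)+\sum_{y\succeq0:\,h(y)<n}W(y)\,.
\]
\end{claim}
\begin{proof}
All epochs are finite, so the first sum counts every exposed time before $\Delta_n$. Let $t\in[\tau_1,\Delta_n)$ be sheltered. Every dead end that shelters $t$ has its base $\succeq Y_{\tau_1}\succ0$, and that base has already been visited. Let $y$ be the least such base, and let $A$ be its dead end.

The time $t$ lies in an excursion from $y$ into $A$. Let $\tilde t$ be the time of $\tilde Y$ at which this excursion starts. By (ii), $\tilde Y$ has visited no vertex $\succ y$ up to time $\tilde t$. So $\tilde t$ lies in the epoch of $y$ for $\tilde Y$, and that epoch is finite.

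Suppose that $\tilde t$ were sheltered in $\omega^y$, by a dead end $A'$ with base $y'\prec y$. Then $y\in A'\subset\{v\preceq y\}$. So $A'\cup A$ would be a dead end of $\omega$ with base $y'$ that shelters $t$, contrary to the choice of $y$. Hence $\tilde t$ is exposed, and $t$ is counted by $W(y)$.
\end{proof}

\begin{claim}\label{clm:W}
For $y\succeq0$ and $t\ge1$, $\E[W(y)\wedge t]\le C\,m(t)\,\E[V(y)^\gamma]$.
\end{claim}
\begin{proof}
We can generate $\tilde Y$ from $\omega^y$ and its own proposals, and insert the excursions afterwards. Up to the end of the epoch of $y$, the walk $\tilde Y$ examines only edges with an endpoint $\preceq y$. The dead ends that can shelter times in this epoch lie i. So $\tilde V(y)$ is independent of $g_y$ and of the edges with both endpoints $\succ y$, and hence of $\Pi_y$. Its law is that of $V(y)$ given that $g_y$ is closed. In particular,
\[
\E[\tilde V(y)^\gamma]\le\E[V(y)^\gamma]/(1-p)\,.
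\]

By~\eqref{eq:excursion} and Jensen's inequality, $\E[W(y)\wedge t]\le\E[(C\tilde V(y)\Pi_y)\wedge t]$. For $s>1$, put $H=(\log s)/(2\lambda)$, and split according to whether the dead end has height at least $H$. Lemma~\ref{lem:tail} gives
\[
\E[\Pi_y\wedge s]\le Cse^{-\zeta H}+C\sum_{0\le j\le H}e^{(2\lambda-\zeta)j}\le C\,m(s)\,.
\]
The bound $\E[\Pi_y\wedge s]\le Cm(s)$ is trivial for $s\le1$. So for every integer $v\ge1$ we have $\E[(v\Pi_y)\wedge t]\le Cv\,m(t/v)\le Cv^\gamma m(t)$. Averaging over $v=\tilde V(y)$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We have $V(z)\wedge t\le V(z)^\gamma t^{1-\gamma}\le V(z)^\gamma m(t)$. By Claims~\ref{clm:decomp} and~\ref{clm:W} and Lemma~\ref{lem:sumV},
\[
\E\big[\big((\Delta_n-\tau_1)_+\wedge t\big)\,\one\{0\in\cC_\infty\}\big]\le C\,m(t)\sum_{z:\,h(z)<n}\E[V(z)^\gamma]\le Cn\,m(t)\,.
\]
The proposition follows from Markov's inequality.
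\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Proposition~\ref{prop:lower} shows that $a_n/\Delta_n$ is tight. Now take $t=Ka_n$ in Proposition~\ref{prop:upper}. As $n\to\infty$, the bound is at most $CK^{-\gamma}+o(1)$. Since $\tau_1<\infty$ almost surely under $\P_\infty$, the sequence $\Delta_n/a_n$ is tight as well. As explained in Section~\ref{sec:prelim}, both statements pass from $Y$ to $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
We return to $X$, and measure the duration of a cycle by its number of jumps. Let $\gamma=1$. If this duration had finite mean, then $\Delta_n/n$ would have a finite limit by the law of large numbers, contradicting Theorem~\ref{thm:tight}. So the mean is infinite, and almost surely only $o(t)$ cycles begin by time $t$. The diameter of a cycle has finite mean, and hence $X_t/t\to0$ almost surely.

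For general $\gamma\le1$, we have $\max_{s\le t}h(X_s)\ge n$ if and only if $\Delta_n\le t$. So Theorem~\ref{thm:tight} gives the stated bounds for $\max_{s\le t}h(X_s)$. The difference between this maximum and $h(X_t)$ is at most the diameter of the current cycle. By Lemma~\ref{lem:regen}, with probability $1-o(1)$ we have $\cR\le(\log t)^C$, and each of the first $t+1$ cycles has diameter at most $(\log t)^C$. This is $o(b_t)$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} Y.~Aoun and K.~Khettabi. Non-perturbative finite connectivities in supercritical Bernoulli percolation on $\Z^d$ with $d\ge3$. Preprint, arXiv:2610.08682, 2026.

\bibitem{BD} M.~Barma and D.~Dhar. Directed diffusion in a percolation network. \emph{J. Phys. C}, 16, 1983.

\bibitem{BF} G.~Ben~Arous and A.~Fribergh. Biased random walks on random graphs. In \emph{Probability and Statistical Physics in St.~Petersburg}, Proc. Sympos. Pure Math. 91. Amer. Math. Soc., 2016.

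\bibitem{BFGH} G.~Ben~Arous, A.~Fribergh, N.~Gantert, and A.~Hammond. Biased random walks on Galton--Watson trees with leaves. \emph{Ann. Probab.}, 40, 2012.

\bibitem{BGP} N.~Berger, N.~Gantert, and Y.~Peres. The speed of biased random walk on percolation clusters. \emph{Probab. Theory Related Fields}, 126, 2003.

\bibitem{BPS} G.~A. Braga, A.~Procacci, and R.~Sanchis. Ornstein--Zernike behavior for the Bernoulli bond percolation on $\Z^d$ in the supercritical regime. \emph{Commun. Pure Appl. Anal.}, 3, 2004.

\bibitem{CG} M.~Campanino and M.~Gianfelice. On the Ornstein--Zernike behaviour for the Bernoulli bond percolation on $\Z^d$, $d\ge3$, in the supercritical regime. \emph{J. Stat. Phys.}, 145, 2011.

\bibitem{CI} M.~Campanino and D.~Ioffe. Ornstein--Zernike theory for the Bernoulli bond percolation on $\Z^d$. \emph{Ann. Probab.}, 30, 2002.

\bibitem{CIL} M.~Campanino, D.~Ioffe, and O.~Louidor. Finite connections for supercritical Bernoulli bond percolation in 2D. \emph{Markov Process. Related Fields}, 16, 2010.

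\bibitem{CCN} J.~T. Chayes, L.~Chayes, and C.~M. Newman. Bernoulli percolation above threshold: an invasion percolation analysis. \emph{Ann. Probab.}, 15, 1987.

\bibitem{FH} A.~Fribergh and A.~Hammond. Phase transition for the speed of the biased random walk on the supercritical percolation cluster. \emph{Comm. Pure Appl. Math.}, 67, 2014.

\bibitem{FK} A.~Fribergh and D.~Kious. Scaling limits for sub-ballistic biased random walks in random conductances. \emph{Ann. Probab.}, 46, 2018.

\bibitem{GL} R.~Gheissari and E.~Lubetzky. Tightness and tails of the maximum in 3D Ising interfaces. \emph{Ann. Probab.}, 49, 2021. arXiv:1907.07173.

\bibitem{GM} G.~R. Grimmett and J.~M. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A}, 430, 1990.

\bibitem{Kes} H.~Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.}, 4, 1963.

\bibitem{KZ} H.~Kesten and Y.~Zhang. The probability of a large finite cluster in supercritical Bernoulli percolation. \emph{Ann. Probab.}, 18, 1990.

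\bibitem{LM} J.-E. L\"ubbers and M.~Meiners. The speed of critically biased random walk in a one-dimensional percolation model. \emph{Electron. J. Probab.}, 24, 2019.

\bibitem{LPP} R.~Lyons, R.~Pemantle, and Y.~Peres. Biased random walks on Galton--Watson trees. \emph{Probab. Theory Related Fields}, 106, 1996.

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Mad} N.~Madras. A pattern theorem for lattice clusters. \emph{Ann. Comb.}, 3, 1999.

\bibitem{PP} M.~D. Penrose and A.~Pisztora. Large deviations for discrete and continuous percolation. \emph{Adv. in Appl. Probab.}, 28, 1996.

\bibitem{Szn} A.-S. Sznitman. On the anisotropic walk on the supercritical percolation cluster. \emph{Comm. Math. Phys.}, 240, 2003.

\bibitem{SZ} A.-S. Sznitman and M.~Zerner. A law of large numbers for random walks in random environment. \emph{Ann. Probab.}, 27, 1999.

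\bibitem{Tim} \'A.~Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.}, 141, 2013.

\end{thebibliography}

\end{document}
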